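# Lagrangian descriptors of the fractional Duffing oscillator: a sharp threshold for backward-time integration and a proof of manifold detection

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine what Lagrangian descriptors reveal about the unforced, undamped Duffing oscillator with Caputo derivatives of any order $0<\alpha<1$. Earlier numerical work proposed computing backward descriptors by a 'nonlocal implicit inverse', that is, by solving a terminal value problem. We prove that this problem has a solution for every point and every integration time, and that the solution is always unique if and only if $\alpha\le 1/2$. The number of backward orbits is unbounded as $\alpha\to1$. We then compute the long-time limit of the backward descriptor. Its lowest branch vanishes exactly on the unstable manifold of the saddle. The forward descriptor also has an explicit limit, which jumps across the stable set. Reversing the vector field yields only a mirror image of that set.

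## 1. Introduction

Fractional differential equations describe systems whose evolution depends on their whole past [1, 2]. Their phase portraits are hard to interpret, because orbits may cross and the present state need not determine the past. Lagrangian descriptors [3, 4] offer one way to draw such portraits. They integrate a positive function along the forward and backward orbits of each point, and invariant manifolds appear as singular features of the resulting field.

Theron, Susanto, Agaoglou and Skokos [5] applied this method to the fractional Duffing oscillator

$$D^\alpha x=y,\qquad D^\alpha y=F(x):=x-x^3. \tag{1}$$

They compared two ways of integrating backward. The 'time-reversing inverse' changes the sign of the vector field. The 'nonlocal implicit inverse' seeks an orbit that ends at the given point. From computations with $0.9\le\alpha<1$, they concluded that only the second is correct and that the homoclinic loops break. Their root finder failed at some points, especially for the Caputo derivative, so they reported the implicit inverse only for a discretized Riemann–Liouville derivative. They did not establish whether backward orbits exist, whether they are unique, or what the descriptors converge to.

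The general theory does not settle these questions. Cong and Tuan [6] proved that solution maps are bijective for Lipschitz scalar and triangular systems. They also gave a linear planar system whose terminal value problem lacks both existence and uniqueness; see also [7]. The shooting method for systems in [8] assumes a solution with nonsingular Jacobian. Stable manifolds have been constructed locally [9], and convergence of orbits is known for dissipative scalar and certain triangular equations [10]. The decay of fractional Duffing oscillations was studied by averaging in [11].

Here we answer the three questions for the Caputo derivative and every $0<\alpha<1$.

* The implicit inverse always exists. It is single-valued for all integration times exactly when $\alpha\le1/2$ (Theorem 3).
* The backward descriptor has an explicit, possibly multivalued, long-time limit. Its lowest branch vanishes exactly on the unstable manifold (Theorems 1 and 4).
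* The forward descriptor has an explicit limit that detects the stable set (Theorem 2).

The proofs use two established ideas: the diffusive representation of fractional operators [12], and a priori bounds by rescaling [13]. Section 2 develops the tools and Sect. 3 defines the descriptors. Section 4 contains the theorems and their proofs, and Sect. 5 discusses their scope.

## 2. Fractional derivatives

Throughout, $0<\alpha<1$, $\beta=2\alpha$, $z=(x,y)$ and $f(z)=(y,F(x))$. Let $k_\gamma(t)=t_+^{\gamma-1}/\Gamma(\gamma)$, continued analytically in $\gamma$ as a distribution, so that $k_\gamma*k_{\gamma'}=k_{\gamma+\gamma'}$. The Caputo problem (1) with initial point $z_0=(x_0,y_0)$ is the Volterra equation $z=z_0+k_\alpha*f(z)$.

This equation has a unique local solution, which continues as long as it is bounded and is $C^1$ for $t>0$ [2, 14]. On compact time intervals the solution is analytic in $z_0$, by the implicit function theorem.

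Write $\partial^\gamma w=k_{-\gamma}*w$. This is the Riemann–Liouville derivative if $w$ vanishes for $t<0$, and the Marchaud derivative if $w$ is bounded on a left half-line. It depends only on the past and annihilates constants. For a test function $\varphi$, $\partial^\gamma\varphi$ is integrable and has Fourier transform $(i\omega)^\gamma\hat\varphi$.

Extending a solution by zero to $t<0$, we have for $t>0$

$$v:=\partial^\alpha x=y+x_0k_{1-\alpha},\qquad \partial^\beta x=F(x)+g,\qquad g:=x_0k_{1-\beta}+y_0k_{1-\alpha}. \tag{2}$$

We also use two standard formulas [1, 15]. If $0<\gamma<1$ and $w$ is bounded and $C^1$ near $t$, then

$$\partial^\gamma w(t)=c_\gamma\int_0^\infty\frac{w(t)-w(t-r)}{r^{1+\gamma}}\,dr,\qquad c_\gamma=\frac{\gamma}{\Gamma(1-\gamma)}. \tag{3}$$

As $t\to\infty$, the Mittag-Leffler functions satisfy

$$t^{\gamma-1}E_{\beta,\gamma}(t^\beta)=\frac{e^t}{\beta}-\frac{t^{\gamma-1-\beta}}{\Gamma(\gamma-\beta)}+O(t^{\gamma-1-2\beta}). \tag{4}$$

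To separate the recent from the remote past, take a smooth $\chi$ equal to $1$ for $t\le1/2$ and to $0$ for $t\ge1$. For $\gamma\in\{0,\alpha\}$ put

$$P_\gamma=\chi k_{\beta-\gamma},\qquad S_\gamma=\partial^\beta[(1-\chi)k_{\beta-\gamma}]=k_{-\gamma}-\partial^\beta P_\gamma .$$

The first expression for $S_\gamma$ shows that it is smooth and vanishes for $t\le1/2$. The second shows that it and its derivatives are $O(t^{-1-\alpha})$, and that

$$\partial^\gamma w=P_\gamma*\partial^\beta w+S_\gamma*w. \tag{5}$$

By scaling, (5) also holds with $P_\gamma^\ell(t)=\ell^{\beta-\gamma-1}P_\gamma(t/\ell)$ and $S^\ell_\gamma(t)=\ell^{-\gamma-1}S_\gamma(t/\ell)$ for any $\ell>0$.

In the next two lemmas, $J$ is $\mathbb R$ or $(-\infty,0]$.

**Lemma 1.** *Let $T_n\to\infty$ and $0\le\theta<1$. Suppose that $w_n$ vanishes for $t<-T_n$, is continuous for $t>-T_n$, and satisfies*

$$|w_n(t)|\le C\max\{1,(1+t/T_n)^{-\theta}\}\qquad(t\in J,\ t>-T_n).$$

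*Suppose that $\partial^\beta w_n$ is bounded on each compact subset of $J$, uniformly for large $n$. Then there is a bounded $u$ such that, along a subsequence, $w_n\to u$ and $\partial^\alpha w_n\to\partial^\alpha u$ locally uniformly, and $\partial^\beta w_n\to\partial^\beta u$ as distributions.*

*Proof.* Against a kernel of size $O(|t|^{-1-\alpha})$, the times in $(-T_n,-T_n/2)$ contribute $O(T_n^{-\alpha})$. At later times $w_n$ is uniformly bounded. Since $P_\gamma\in L^1$, formula (5) makes $w_n$ and $\partial^\alpha w_n$ locally bounded and equicontinuous. Apply the Arzelà–Ascoli theorem and dominated convergence. ∎

**Lemma 2.** *Let $U$ be a nonconstant polynomial, and let $u$ be a bounded continuous solution of $\partial^\beta u=-U'(u)$ on $J$.*

*(a) All derivatives of $u$ are bounded. Two such solutions that agree on a left half-line coincide.*

*(b) The limit $u(-\infty)$ exists and is a critical point of $U$. The same holds for $u(+\infty)$ if $J=\mathbb R$.*

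*(c) If $u$ is not constant, then $U(u(t))<U(u(-\infty))$ for all $t\in J$, and also for $t=+\infty$ if $J=\mathbb R$.*

*In particular, $u$ is constant if $u(-\infty)$ minimizes $U$, or if $J=\mathbb R$ and $U$ has only one critical point.*

*Proof.* (a) Choose $\ell$ so that $\|P_0^\ell\|_1|U''|\le1/2$ on an interval containing the values of the solutions. In

$$u=-P^\ell_0*U'(u)+S_0^\ell*u,$$

the last term has bounded derivatives of all orders. Hence $\|u-u(\cdot-h)\|_\infty\le\frac12\|u-u(\cdot-h)\|_\infty+Ch$, so $u$ is Lipschitz. Differentiating and repeating bounds every derivative. If two solutions agree up to $t_0$, their last terms agree up to $t_0+\ell/2$. The same contraction estimate then shows that the solutions do too.

(b), (c) For $r>0$ put $e_r(t)=t_+e^{-rt}$ and $\psi_r=e_r*u'$. Then

$$\psi_r''+2r\psi_r'+r^2\psi_r=u'.$$

Placing the derivatives on $e_r$ for small $r$, and on $u$ for large $r$, gives

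$$|r\psi_r|\le C(1+r)^{-1},\qquad |\psi_r'|+|\psi_r''|\le C(1+r)^{-2}.$$

Let $c^{-1}=\Gamma(\beta)\Gamma(2-\beta)$. The beta integral gives $s^\beta=c\int_0^\infty s^2(s+r)^{-2}r^{\beta-1}dr$. Applying this at $s=i\omega$ to test functions, and convolving with $u$, yields

$$\partial^\beta u=c\int_0^\infty\psi_r'\,r^{\beta-1}dr .$$

Consequently the bounded function

$$\mathcal E=U(u)+\frac c2\int_0^\infty\big(\psi_r'^2+r^2\psi_r^2\big)r^{\beta-1}dr
\quad\text{satisfies}\quad
\mathcal E'=-2c\int_0^\infty\psi_r'^2\,r^\beta dr .$$

If $\mathcal E$ is constant on a left half-line, then $\psi_r'=0$ there. Thus $u'$ is constant there, and so is the bounded function $u$. By (a), $u$ is then constant on $J$.

Now let $t_n\to\pm\infty$. A subsequence of $u(t_n+\cdot)$ converges locally, with all derivatives, to a bounded solution on $\mathbb R$. Since $\mathcal E$ is monotone and bounded, dominated convergence shows that this solution has constant $\mathcal E$. It is therefore a constant, equal to a critical point of $U$.

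The limit set of $u$ at either end is connected, and there are finitely many critical points. This proves (b) and gives $\mathcal E(\pm\infty)=U(u(\pm\infty))$. For nonconstant $u$ we obtain $U(u(t))\le\mathcal E(t)<\mathcal E(-\infty)$, which is (c). ∎

## 3. Lagrangian descriptors

Fix $0<p<1/(2\alpha)$. This includes, for every $\alpha$, the value $p=1/2$ used in [5]. The forward descriptor [4, 5] is

$$M_p^f(z_0,\tau)=\int_0^\tau\big(|y(t)|^p+|F(x(t))|^p\big)\,dt .$$

Let $\Phi_\tau(z_0)=z(\tau)$. A *history* of length $\tau$ of a point $z$ is an orbit with $\Phi_\tau(z_0)=z$. Finding one is the nonlocal implicit inverse of [5]. Since there may be several, the backward descriptor is a set:

$$\mathcal M_p^b(z,\tau)=\{M_p^f(z_0,\tau):\ \Phi_\tau(z_0)=z\}.$$

The time-reversing descriptor $M_p^r$ is the forward descriptor of $D^\alpha z=-f(z)$.

It is convenient to describe an orbit on $[0,\tau]$ by its *scaled initial point* $(a,b)=k_{1-\alpha}(\tau)z_0$. With $\kappa_\tau=k_{1-\beta}(\tau)/k_{1-\alpha}(\tau)=O(\tau^{-\alpha})$, equation (2) gives

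$$y(s\tau)=v(s\tau)-as^{-\alpha},\qquad g(s\tau)=bs^{-\alpha}+\kappa_\tau as^{-\beta}. \tag{6}$$

## 4. Results

### 4.1 Bounds and limits of orbits

Histories may start very far away, so we need bounds that are uniform in the initial point.

**Lemma 3.** *All solutions of (1) are global. With $\rho(t)^3=1+|x_0|t^{-\beta}+|y_0|t^{-\alpha}$, they satisfy*

$$|x(t)|\le C\rho(t),\qquad |v(t)|\le C\big(\rho(t)^3+t^{-3\alpha/2}\big),$$

*where $C$ depends only on $\alpha$.*

*Proof.* The function $\rho$ is nonincreasing, and $\rho(t')\le(t/t')^{\beta/3}\rho(t)$ for $t'\le t$. For $\lambda,t>0$, the function $w(s)=\lambda^{-1}x(t+\lambda^{-1/\alpha}s)$ vanishes for $s<-T$, where $T=\lambda^{1/\alpha}t$. It satisfies

$$\partial^\beta w=\lambda^{-2}w-w^3+\lambda^{-3}g(t+\lambda^{-1/\alpha}s),\qquad \partial^\alpha w(0)=\lambda^{-2}v(t). \tag{7}$$

Suppose that the first bound fails. Then there is a sequence of solutions and times $t$ with

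$$m:=\frac{|x(t)|}{\rho(t)}=\max_{(0,t]}\frac{|x|}{\rho}\to\infty .$$

Take $\lambda=|x(t)|\to\infty$. Then $|w(0)|=1$ and $|w(s)|\le(1+s/T)^{-\beta/3}$ for $-T<s\le0$. The rescaled initial data satisfy

$$|x_0|/\lambda\le m^{-3}T^\beta,\qquad |y_0|/\lambda^2\le m^{-3}T^\alpha .$$

If $T$ stays bounded along a subsequence, these data tend to zero. The rescaled vector fields $(y,\lambda^{-2}x-x^3)$ vanish at the origin and are uniformly Lipschitz near it. Gronwall's inequality then gives $w(0)\to0$, a contradiction.

If $T\to\infty$, the forcing in (7) tends to zero locally uniformly. Lemma 1 gives a bounded solution of $\partial^\beta u=-u^3$ on $(-\infty,0]$ with $|u(0)|=1$. This contradicts Lemma 2.

The first bound follows. Since $y=y_0+k_\alpha*F(x)$, no solution blows up in finite time.

Finally, apply (5) with $\gamma=\alpha$ and $\ell=\min\{1,t/2\}$. We have $|F(x)+g|\le C\rho(t)^3$ on $[t/2,t]$, and $|S_\alpha^\ell(r)|\le Cr^{-1-\alpha}$. Hence $|v|\le C(\ell^\alpha\rho^3+\ell^{-\alpha}\rho)$, and Young's inequality gives the second bound. ∎

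**Lemma 4.** *Fix $\tau_0>0$. As $|(a,b)|\to\infty$, uniformly in $\tau\ge\tau_0$,*

$$\big(x(\tau)^3,\,y(\tau)\big)=(b+\kappa_\tau a,\,-a)+o(|(a,b)|).$$

*Proof.* Take any sequence with $\lambda^3:=|(a,b)|\to\infty$, and pass to a subsequence with $\lambda^{-3}g(\tau)\to c$. Use (7) at $t=\tau$. Here $T\to\infty$ and $\rho(\tau)\le C\lambda$, so Lemmas 1 and 3 give a bounded limit solving $\partial^\beta u=c-u^3$ on $\mathbb R$. By Lemma 2 this limit is constant. Thus $\lambda^{-3}x(\tau)^3\to c$ and $\lambda^{-2}v(\tau)\to0$. Now use (6). ∎

For $c\ne0$, let $\zeta(c)$ be the unique root of $\zeta^3-\zeta=c$ that has the sign of $c$. Then $|\zeta(c)|>1$. Moreover, $\zeta(c)$ is the global minimizer of $V(u)-cu$, where $V(u)=u^4/4-u^2/2$.

**Lemma 5.** *Let $\tau_n\to\infty$, $(a_n,b_n)\to(a,b)$ and $s_n\to s>0$. A subsequence of $x_n(s_n\tau_n+\cdot)$ converges, in the sense of Lemma 1, to a bounded solution on $\mathbb R$ of*

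$$\partial^\beta u=F(u)+bs^{-\alpha}.$$

*If $b\neq0$, then $u\equiv\zeta(bs^{-\alpha})$.*

*Proof.* The first assertion follows from (6) and Lemmas 1 and 3. For the second, assume by symmetry that $b>0$. Put $d_n(s')=x_n(s'\tau_n)-\zeta(bs'^{-\alpha})$.

Choose $\varepsilon<s$ so small that $V(u)-cu$ has only one critical point for $c\ge b\varepsilon^{-\alpha}$. By Lemma 2, $d_n\to0$ uniformly on $[\varepsilon/2,\varepsilon]$.

We claim that $|d_n|<1/2$ on $[\varepsilon/2,2s]$ for large $n$. Otherwise, shift to the first time at which $|d_n|=1/2$. A limit $u$ solves $\partial^\beta u=F(u)+c$ for some $c>0$, and

$$|u-\zeta(c)|\le\tfrac12=|u(0)-\zeta(c)|\quad\text{on }(-\infty,0].$$

The only positive critical point is $\zeta(c)$, so $u(-\infty)=\zeta(c)$. Lemma 2 makes $u$ constant, a contradiction.

Given the claim, the same reasoning identifies the limit at $s$. ∎

### 4.2 Phase space structures

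An orbit leaving the saddle has an infinite past. It is therefore a solution of $\partial^\alpha z=f(z)$ on the whole line, or equivalently of $\partial^\beta u=F(u)$. For orders below one, connecting orbits of this kind occur as travelling waves [16]. We need all orders below two.

**Theorem 1.** *The bounded solutions of $\partial^\beta u=F(u)$ on $\mathbb R$ are $0$, $\pm1$, and the translates of $\pm X$, for a single function $X$ with*

$$X(-\infty)=0,\qquad X(+\infty)=1,\qquad 0<X<\sqrt2 .$$

*In particular, there is no homoclinic loop. If $\alpha>1/2$, then $\sup X>1$. For each $x\in(0,\sqrt2)$, the number of sign changes of $X-x$ tends to infinity as $\alpha\to1$.*

*Proof.* Let $u$ be a nonconstant bounded solution. Lemma 2 gives $u(-\infty)=0$, and $V(u(t))<0$ for all $t$, including $t=+\infty$. So, up to sign, $0<u<\sqrt2$ and $u(+\infty)=1$.

*Existence.* Take $a=0$. By Lemma 5, for large $\tau$ we have $x(\tau)<-1$ at $b=-1$ and $x(\tau)>1$ at $b=1$. Some intermediate $b$ gives $x(\tau)=1/2$. Let $\tau\to\infty$ along a subsequence. Since $u(0)=1/2$ in the limit, Lemma 5 forces $b\to0$. Hence $u$ is a nonconstant bounded solution.

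*Uniqueness.* For $t>0$ write

$$K(t)=t^{\beta-1}E_{\beta,\beta}(t^\beta)=e^t/\beta+R(t).$$

By (4), $R\in L^1(0,\infty)$. Define $G=R$ for $t>0$ and $G=-e^t/\beta$ for $t<0$. The Laplace transform of $K$ is $(s^\beta-1)^{-1}$, whose only pole in $\operatorname{Re}s\ge0$ is $s=1$. Hence $\hat G(\omega)=((i\omega)^\beta-1)^{-1}$, and every bounded solution satisfies $u=-G*u^3$. Fix $\delta\in(0,1/2)$ with

$$3\delta^2\|G\|_1\le1/4. \tag{8}$$

Translate two positive nonconstant solutions so that both first reach $\delta$ at $t=0$. Put $d=u_1-u_2$ and $h=u_1^3-u_2^3$. For $t\le0$,

$$d(t)=-G*(h1_{(-\infty,0]})(t)+c\,e^t$$

with a constant $c$. In the supremum norm on $(-\infty,0]$, the first term is at most $\|d\|/4$. Since $d(0)=0$, we also have $|c|\le\|d\|/4$. Thus $d=0$ on $(-\infty,0]$, and on $\mathbb R$ by Lemma 2(a).

*Overshoot.* Let $\beta>1$ and suppose that $X\le1$, so that $F(X)\ge0$. Take a test function $\varphi\ge0$ with $\varphi(0)=1$. Moving $\partial^\beta$ onto the test function gives

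$$\int F(X(t))\varphi(t/L)\,dt=O(L^{1-\beta})\qquad(L\to\infty).$$

Fatou's lemma gives $F(X)\equiv0$, which is false.

*Sign changes.* Fix an energy $E\in(V(x),0)$. The function $X'^2/2+V(X)$ tends to $0$ at $-\infty$ and to $-1/4$ at $+\infty$. Translate $X$ so that it equals $E$ at $t=0$.

For $\beta\in[3/2,2]$, the kernels $P_0'$ and $S_0'$ depend continuously on $\beta$ in $L^1$. Thus $X'=P_0'*F(X)+S_0'*X$ is bounded and equicontinuous, uniformly in $\beta$. Also, $\partial^\beta\varphi\to\varphi''$ in $L^1$ as $\beta\to2$, for every test function $\varphi$.

Every sequence $\alpha\to1$ therefore has a subsequence along which $X$ converges in $C^1_{\rm loc}$ to a nonnegative solution of $u''=F(u)$ with energy $E$. This solution is periodic and oscillates between the two positive roots of $V=E$. These roots enclose $x$, so $u-x$ changes sign infinitely often. ∎

Put $Y=\partial^\alpha X$. By (5), $Y$ is continuous and tends to $0$ at $\pm\infty$. The *unstable manifold* is the compact set

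$$W^u=\overline{\{\pm(X(t),Y(t)):t\in\mathbb R\}}.$$

The *stable set* $W^s$ consists of the initial points whose orbits tend to the origin.

**Theorem 2.** *Every orbit of (1) converges to an equilibrium $(x_\infty,0)$, and*

$$\lim_{\tau\to\infty}\frac{M_p^f(z_0,\tau)}{\tau^{1-\alpha p}}=\frac{|x_0-x_\infty|^p+|y_0|^p}{(1-\alpha p)\,\Gamma(1-\alpha)^p}. \tag{9}$$

*The basins of $(\pm1,0)$ are open. The set $W^s$ is unbounded and is locally the zero set of a nonzero analytic function, so it has measure zero. The limit (9) is continuous off $W^s$, and discontinuous at every point of $W^s$ with $|x_0|\ne1/2$.*

*Proof. Convergence.* Consider orbits $x_n$ with bounded initial points, and times $t_n\to\infty$. By Lemma 5 with $a=b=0$, the shifts $x_n(t_n+\cdot)$ have subsequential limits, all listed in Theorem 1. We claim that if the shifts converge to a positive solution, then $x_n(+\infty)=1$ for large $n$.

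By increasing $t_n$ slowly, we may assume that the limit is $1$. Suppose that infinitely many $x_n$ leave $(1/2,3/2)$ after $t_n$. Shifting to the first exit time gives a nonconstant limit with values in $[1/2,3/2]$ on $(-\infty,0]$, which Theorem 1 excludes. So for large $n$ the orbit stays in this interval. All limits of its own shifts then equal $1$, which proves the claim. Negative limits are symmetric.

Applied to a single orbit, the claim shows that $x(t)$ tends to $0$ or $\pm1$. Combined with continuous dependence, it shows that the basins of $\pm1$ are open. It also gives the following property:

(∗) If an orbit starting at $z^*\in W^s$ has $|x|<\delta$ on $[T,\infty)$, then all orbits starting in $W^s$ near $z^*$ have $|x|\le\delta$ on $[T,\infty)$.

Indeed, times violating (∗) would tend to infinity and produce a nonzero limit.

*Rate.* Put $w=(x-x_\infty)1_{t>0}$ and $\mu=F'(x_\infty)\ne0$. For $t>0$,

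$$\partial^\beta w=F(x_\infty+w)+(x_0-x_\infty)k_{1-\beta}+y_0k_{1-\alpha}.$$

Let $m_N=\max_t\min\{t,N\}^\alpha|w(t)|$, attained at $t_N$. Suppose that $m_N\to\infty$. Then $t_N\to\infty$ and $t_N^\alpha|w(t_N)|\to\infty$. Lemma 1 with $\theta=\alpha$ applies to $w(t_N+\cdot)/|w(t_N)|$. It gives a nonzero bounded solution of $\partial^\beta u=\mu u$ on $\mathbb R$, contrary to Lemma 2. Hence $w=O(t^{-\alpha})$.

Lemma 1 now applies to $t^\alpha w(t+\cdot)$ as $t\to\infty$. Each limit solves $\partial^\beta u=\mu u+y_0/\Gamma(1-\alpha)$, and is constant by Lemma 2. Since $y=\partial^\alpha w-(x_0-x_\infty)k_{1-\alpha}$, we obtain

$$t^\alpha\big(y(t),F(x(t))\big)\to\frac{(x_\infty-x_0,\,-y_0)}{\Gamma(1-\alpha)}.$$

Thus $y\to0$, and integration gives (9).

*The stable set.* We use the Lyapunov–Perron method, as in the local theory [9]. Variation of constants gives

$$x=x_0E_{\beta,1}(t^\beta)+y_0t^\alpha E_{\beta,1+\alpha}(t^\beta)-K*x^3 .$$

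By (4), the coefficients of $x_0$ and $y_0$ are $e^t/\beta+R_1(t)$ and $e^t/\beta+R_2(t)$, with $R_1,R_2\to0$. Since $x$ is bounded, the multiples of $e^t$ must cancel. For $t\ge T$ this leaves

$$x=\phi-G*(x^31_{[T,\infty)}),\qquad \phi(t)=x_0R_1(t)+y_0R_2(t)-\int_0^TR(t-s)x(s)^3ds. \tag{10}$$

Given $z^*\in W^s$, choose $T$ so that its orbit has $|x|<\delta$ and $\sup|\phi|<\delta/2$ on $[T,\infty)$. For $z_0$ in a small disc around $z^*$, (8) makes the map $w\mapsto\phi-G*(w^31_{[T,\infty)})$ a contraction of the closed $\delta$-ball of $C_b[T,\infty)$. Its fixed point $w$ is analytic in $z_0$.

If $z_0\in W^s$, then $x=w$ by (∗) and (10). Conversely, suppose that $x(T)=w(T)$. Subtracting the two equations gives

$$x(t)-w(t)=-\int_T^tK(t-s)\big(x(s)^3-w(s)^3\big)\,ds .$$

Hence $x=w$. Then $|x|\le\delta$ on $[T,\infty)$, so $z_0\in W^s$. In this disc, $W^s$ is therefore the zero set of the analytic function $x(T)-w(T)$.

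It follows that the interior of the closed set $W^s$ is also closed. Since $(1,0)\notin W^s$, this interior is empty, and none of these analytic functions vanishes identically.

The symmetry $z\mapsto-z$ exchanges the two open basins. By connectedness, every circle centred at the origin must meet $W^s$. Finally, every point of $W^s$ is a limit of points with $x_\infty=1$ or $x_\infty=-1$. So (9) is discontinuous there unless $|x_0|=1/2$. ∎

### 4.3 Is the nonlocal implicit inverse well defined?

**Theorem 3.**

*(i) For all $0<\alpha<1$ and $\tau>0$, the map $\Phi_\tau$ is proper and onto. Every point has a history.*

*(ii) If $\alpha\le1/2$, then $\Phi_\tau$ is a homeomorphism for every $\tau>0$. The history is unique.*

*(iii) If $\alpha>1/2$, every point of the nonempty open strips $1<|x|<\sup X$ has at least three histories for all sufficiently large $\tau$.*

*(iv) Given $N$ and $0<|x|<\sqrt2$, there is $\alpha_0<1$ such that, if $\alpha_0<\alpha<1$, every point $(x,y)$ has at least $N$ histories for all sufficiently large $\tau$.*

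*Proof of (i).* The linear map $A_\tau(a,b)=(b+\kappa_\tau a,-a)$ has determinant one. By Lemma 4,

$$\Psi(a,b):=A_\tau^{-1}\big(x(\tau)^3,y(\tau)\big)=(a,b)+o(|(a,b)|).$$

So $\Psi$ is proper. For any $q\in\mathbb R^2$, the map $\mathrm{id}-\Psi+q$ sends a large disc into itself. Brouwer's theorem shows that $\Psi$ is onto, and hence so is $\Phi_\tau$.

The estimate is uniform for $\tau\ge1$. Consequently, *the histories of a fixed point have bounded $(a,b)$ as $\tau\to\infty$.* ∎

*Proof of (ii).* Take two solutions whose initial points differ by $(d_1,d_2)\ne0$. Their difference $w=x_1-x_2$ satisfies

$$\partial^\beta w=q(t)w+d_1k_{1-\beta}+d_2k_{1-\alpha},$$

with $q$ continuous on $[0,\tau]$. Since $w=d_1+d_2k_{1+\alpha}+O(t^\beta)$, we may order the solutions so that $w>0$ for small $t>0$. Then $d_1\ge0$. We show that $w$ has at most one zero in $(0,\tau]$.

If $\beta=1$, then $w\exp(-\int_0^tq)$ is either strictly monotone or a nonzero constant, which suffices.

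Let $\beta<1$, let $t_1$ be the first positive zero, and put $\tilde w=w1_{t>t_1}$. By (3), for $t>t_1$,

$$\partial^\beta\tilde w=q\tilde w+t^{-\alpha}H(t),$$

where

$$H(t)=\frac{d_2}{\Gamma(1-\alpha)}+\frac{d_1t^{-\alpha}}{\Gamma(1-\beta)}+c_\beta\int_0^{t_1}\frac{t^\alpha\,w(s)}{(t-s)^{1+\beta}}\,ds .$$

The equation for $w$ at $t_1$ says that $H(t_1)=0$. The function $H$ is strictly decreasing, because $w>0$ on $(0,t_1)$ and $t^\alpha(t-s)^{-1-\beta}$ decreases in $t$. Hence $H(t)<0$ for $t>t_1$.

Choose $\nu>0$ with $\nu^\beta>\max|q|$. Suppose that $\tilde w(t')\ge0$ for some $t'\in(t_1,\tau]$. Then $e^{-\nu t}\tilde w$ attains a nonnegative maximum over $(-\infty,t']$ at some $t_*>t_1$. Formula (3) gives

$$\partial^\beta\tilde w(t_*)\ge\nu^\beta\tilde w(t_*)\ge q(t_*)\tilde w(t_*),$$

which contradicts $H(t_*)<0$. So there is no second zero.

Now suppose that $x_1(\tau)=x_2(\tau)$. Then $w>0$ on $(0,\tau)$, and (2) and (3) give

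$$y_1(\tau)-y_2(\tau)=-c_\alpha\int_0^\tau\frac{w(s)\,ds}{(\tau-s)^{1+\alpha}}-d_1k_{1-\alpha}(\tau)<0 .$$

Thus $\Phi_\tau$ is injective. By (i) it is a homeomorphism. ∎

For (iii) and (iv), we arrange all limits of long histories along a single curve. For $\sigma\in\mathbb R$ define

$$
u_\sigma=\begin{cases}\sigma,&|\sigma|\ge1\text{ or }\sigma=0,\\[2pt] \operatorname{sgn}(\sigma)\,X\!\left(\cdot+\log\frac{|\sigma|}{1-|\sigma|}\right),&0<|\sigma|<1,\end{cases}
\qquad
b_\sigma=\begin{cases}\sigma^3-\sigma,&|\sigma|\ge1,\\ 0,&|\sigma|<1.\end{cases}
$$

Put $\xi(\sigma)=u_\sigma(0)$ and $\eta(\sigma)=\partial^\alpha u_\sigma(0)$. The functions $\xi$, $\eta$ and $b_\sigma$ are continuous, $\eta$ is bounded, and $b_\sigma$ is nondecreasing. For $|\sigma|\le1$, the point $(\xi(\sigma),\eta(\sigma))$ traces out $W^u$.

Give $C((-\infty,0])$ the topology of locally uniform convergence. The map $\sigma\mapsto u_\sigma$ into this space is continuous and proper. It is injective, because $X$ is positive and tends to zero at $-\infty$, so it cannot be periodic on a left half-line. It is therefore a closed embedding.

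Tietze's theorem gives a continuous real function $\Pi$ on this space with $\Pi(u_\sigma)=\sigma$. Define the *label* of an orbit on $[0,\tau]$ by

$$\sigma=\Pi\big(x(\max\{\tau+\cdot,0\})\big).$$

For fixed $\tau$, the label is continuous in $(a,b)$.

**Lemma 6.** *As $\tau\to\infty$, uniformly for $(a,b)$ in bounded sets, the label $\sigma$ stays bounded and*

$$x(\tau)=\xi(\sigma)+o(1),\qquad y(\tau)=\eta(\sigma)-a+o(1),\qquad b=b_\sigma+o(1),$$

$$\frac{M_p^f(z_0,\tau)}{\tau}=\frac{|a|^p+|b|^p}{1-\alpha p}+o(1).$$

*Proof.* It suffices to treat sequences $\tau_n\to\infty$ with $(a_n,b_n)\to(a,b)$. By Lemma 5 and Theorem 1, a subsequence of $x_n(\tau_n+\cdot)$ converges to some $u_\sigma$ with $b_\sigma=b$. The labels then converge to $\sigma$, and (6) gives the first three formulas.

Next we show that

$$v_n(s\tau_n)\to0,\qquad F(x_n(s\tau_n))\to-bs^{-\alpha}\qquad\text{in measure on }0<s\le1. \tag{11}$$

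If $b\ne0$, Lemma 5 gives pointwise convergence. If $b=0$, put

$$\epsilon(L)=\sup_t\frac1L\int_t^{t+L}\big(|Y|+|F(X)|\big).$$

The integrand is bounded and vanishes at $\pm\infty$, so $\epsilon(L)\to0$ as $L\to\infty$. Fix $L$ and $s_0>0$. By Lemma 5 and Theorem 1, the mean of $|v_n|+|F(x_n)|$ over $[t,t+L]$ is at most $\epsilon(L)+o(1)$, uniformly for $t\in[s_0\tau_n,\tau_n]$. Summing over consecutive windows and letting $L\to\infty$ proves (11).

By Lemma 3, $|y_n(s\tau_n)|+|F(x_n(s\tau_n))|\le Cs^{-\beta}$ on $(0,1]$. Since $\beta p<1$, dominated convergence with (6) and (11) gives

$$\tau_n^{-1}M_p^f\to\big(|a|^p+|b|^p\big)\int_0^1s^{-\alpha p}\,ds .\qquad∎$$

**Lemma 7.** *Let $\sigma_1<\sigma_2$, and suppose that $\xi(\sigma_1)-x$ and $\xi(\sigma_2)-x$ have strictly opposite signs. For every $y$ and all sufficiently large $\tau$, the point $(x,y)$ has a history with label in $(\sigma_1,\sigma_2)$.*

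*Proof.* Let $\varsigma$ be the sign of $\xi(\sigma_2)-x$. Choose $A>|y|+\sup|\eta|$ and $B>\max\{|b_{\sigma_1}|,|b_{\sigma_2}|\}$. On the rectangle $|a|\le A$, $|b|\le B$, consider the continuous functions

$$Q_1=y-y(\tau),\qquad Q_2=\operatorname{median}\{\sigma-\sigma_2,\ \sigma-\sigma_1,\ \varsigma(x(\tau)-x)\}.$$

Let $\tau$ be large. By Lemma 6, $\pm Q_1>0$ on $a=\pm A$. Also $\sigma>\sigma_2$ on $b=B$ and $\sigma<\sigma_1$ on $b=-B$, so $\pm Q_2>0$ on $b=\pm B$. The Poincaré–Miranda theorem gives a common zero of $Q_1$ and $Q_2$.

We have $Q_2>0$ whenever $\sigma\ge\sigma_2$, and $Q_2<0$ whenever $\sigma\le\sigma_1$. In the cases of equality this uses $x(\tau)=\xi(\sigma)+o(1)$. The common zero therefore has $\sigma_1<\sigma<\sigma_2$, and there $Q_2=0$ means $x(\tau)=x$. ∎

*Proof of Theorem 3(iii) and (iv).* By symmetry, take $x>0$. Let $\alpha>1/2$ and $1<x<\sup X$, a nonempty range by Theorem 1. The function $\xi-x$ is negative at $0$, positive somewhere in $(0,1)$, negative at $1$, and positive for large $\sigma$. Lemma 7 gives three histories with labels in disjoint intervals, which proves (iii).

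In the same way, $N$ sign changes of $X-x$ give $N$ distinct histories. So (iv) follows from the last assertion of Theorem 1. ∎

### 4.4 What does each backward method reveal?

For $z=(x,y)$, define the nonempty compact set

$$\mathcal L(z)=\left\{\frac{|y-\eta(\sigma)|^p+|b_\sigma|^p}{1-\alpha p}\ :\ \xi(\sigma)=x\right\},\qquad \Lambda(z)=\min\mathcal L(z).$$

**Theorem 4.** *Let $0<\alpha<1$.*

*(i) For every $z$, the sets $\tau^{-1}\mathcal M_p^b(z,\tau)$ stay bounded as $\tau\to\infty$, and all their limit points lie in $\mathcal L(z)$.*

*(ii) For all $x$ outside a countable set and all $y$, these sets converge to $\mathcal L(z)$ in the Hausdorff distance. In particular,*

$$\lim_{\tau\to\infty}\frac{\min\mathcal M_p^b(z,\tau)}{\tau}=\Lambda(z).$$

*(iii) $\Lambda(z)=0$ if and only if $z\in W^u$.*

*Proof.* The histories of $z$ have bounded $(a,b)$, by the proof of Theorem 3(i). Lemma 6 shows that a history with label $\sigma$ has $\xi(\sigma)=x+o(1)$ and

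$$\frac{M^f_p(z_0,\tau)}{\tau}=\frac{|y-\eta(\sigma)|^p+|b_\sigma|^p}{1-\alpha p}+o(1). \tag{12}$$

The labels are bounded, so (i) follows.

Each local extreme value of $\xi$ is its maximum or minimum on an interval with rational endpoints. Hence these values form a countable set. Let $x$ lie outside this set, and let $\xi(\sigma_0)=x$. Then $\xi-x$ takes both signs in every neighbourhood of $\sigma_0$.

For all large $\tau$, Lemma 7 supplies a history with label in any prescribed neighbourhood of $\sigma_0$. By (12), every element of $\mathcal L(z)$ is thus approximated for all large $\tau$. Together with (i) and compactness, this proves (ii).

Finally, $\Lambda(z)=0$ means that $z=(\xi(\sigma),\eta(\sigma))$ for some $\sigma$ with $b_\sigma=0$. The condition $b_\sigma=0$ is equivalent to $|\sigma|\le1$, which gives (iii). ∎

For example, when $0<x<1$ the limit is

$$\Lambda(x,y)=\frac{1}{1-\alpha p}\,\min_{t:\,X(t)=x}|y-Y(t)|^p .$$

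For $p<1$, this function has a cusp along the unstable manifold.

The choice of history matters. Let $\alpha>1/2$ and let $z\in W^u$ have $|x|>1$, with $x$ outside the countable set in (ii). Then $\mathcal L(z)$ contains $0$. Taking $\sigma=x$ shows that it also contains the positive number $(|y|^p+|F(x)|^p)/(1-\alpha p)$. An exact solution of the implicit inverse can therefore miss the manifold, whereas the history with the smallest descriptor detects it.

The time-reversing inverse behaves differently. If $(x(t),y(t))$ solves (1), then $(x(t),-y(t))$ solves $D^\alpha z=-f(z)$. Hence

$$M_p^r\big((x,y),\tau\big)=M_p^f\big((x,-y),\tau\big).$$

By Theorem 2, this descriptor detects the mirror image of $W^s$. That set is unbounded while $W^u$ is compact, so the two differ for every $0<\alpha<1$.

## 5. Conclusions

For the Caputo Duffing oscillator, the nonlocal implicit inverse always exists and detects the unstable manifold, while time reversal only reflects the forward picture. This proves, for the Caputo derivative, the conclusion drawn numerically in [5], with a necessary qualification. For $\alpha>1/2$, which includes every fractional order computed there, the inverse is multivalued at long times. A selection rule is then needed, and minimizing the descriptor is a valid one. The threshold $\alpha=1/2$ is sharp, and nonuniqueness above it comes from the unstable orbit overshooting the well.

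Three questions remain open here. First, we have not treated the Riemann–Liouville problem or discretization errors. Second, our descriptor formulas concern the integral of $\sum_i|f_i|^p$. The increment sums used in the computations of [5] approximate the integral of $\sum_i|\dot z_i|^p$, a different functional when $\alpha<1$; Theorems 1 and 3 do not depend on this choice. Third, our compactness arguments give no explicit time at which multiple histories first appear. In particular, we do not claim that they explain the solver failures reported in [5] at $\tau=5$.
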